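\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\proofend}{\hfill$\blacksquare$\bigskip}

\begin{document}
\title{Welschinger invariants of descendant type\\ in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a closed real symplectic four-manifold, we count real curves of genus $g$ that have an oval on each of $g+1$ components of the real locus and prescribed contact with given smooth arcs. We show that the signed count is a deformation invariant. The genus, the contact orders and the number of branches along an arc are arbitrary. On del Pezzo surfaces, the invariants with one branch per arc and odd orders at the real points enumerate algebraic curves. In genus zero this confirms a conjecture of Shustin.
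\end{abstract}

\section*{Introduction}

Welschinger's signed count of real rational curves through points \cite{We} has been extended by Shustin in two directions, both for real del Pezzo surfaces. In \cite{Sh2}, the curves have genus $g$, with ovals on $g+1$ different components of the real locus, and the constraints are points. In \cite{Sh1}, the curves are rational and the constraints are contacts with smooth arcs. Theorem 1 of \cite{Sh1} establishes invariance when every real arc has order $1$ or $3$, and Conjecture 1 there predicts it for all odd orders. The obstacle is the presence of non-reduced degenerations.

The present paper treats arcs and positive genus together, on any closed real symplectic four-manifold. Theorem \ref{t1} in Section \ref{sec1} attaches an invariant polynomial to every system of arcs. Its coefficients count curves with any number of branches along the arcs, and one of them is the count of descendant type. Theorem \ref{t2} shows that on del Pezzo surfaces, for odd real orders, this coefficient counts algebraic curves in every genus. The case $g=0$ is Shustin's conjecture.

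The idea is to split an arc of order $k$ into $k$ points and to compare with the invariants of the blow-up. For complex rational curves, such comparisons are due to Abramovich--Bertram and Vakil \cite{AB,Va} for $k=2$, and to McDuff--Siegel \cite{McS} in general. Real versions for $k=2$ appear in \cite{We,Br2}. The blow-ups are not del Pezzo, so \cite{Sh2} does not apply to them, and we have to cross walls at which multiply covered spheres and tori appear (see \cite{Br1} for the symplectic setting of the higher genus counts). In doing so we use Shustin's parity argument \cite{Sh2}, Solomon's orientations and his cancellation of boundary nodes by conjugation \cite{So}, and perturbations of Ruan--Tian type \cite{RT}.

Section \ref{sec4} contains examples. The last one shows that smooth arcs cannot be replaced by singular ones.

\section{Invariants}\label{sec1}

Let $(X,\omega)$ be a closed connected symplectic four-manifold with an anti-symplectic involution. Let $F_0,\dots,F_g$, $g\ge0$, be distinct components of $\R X$, and let $F$ be their union. Fix a non-zero class $D\in H_2(X;\Z)$, classes $\eps_a\in H_1(F_a;\Z/2)$, and a conjugation-invariant class $\varphi\in H_2(X\setminus F;\Z/2)$. All almost complex structures are tame and real.

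A \emph{curve of type $(D,\eps)$} is an equivariant $J$-holomorphic map $u:\Sigma\to X$ of class $D$, where $\Sigma$ is a smooth real curve of genus $g$ with ovals $\gamma_0,\dots,\gamma_g$, and $u|_{\gamma_a}$ lies in $F_a$ and represents $\eps_a$. Curves are taken up to equivariant isomorphism, and $\Aut u$ is the group of equivariant automorphisms. The ovals cut $\Sigma$ into two planar \emph{halves} $\Sigma_\pm$. For an immersion $u$, put
$$W(u)=(-1)^{\delta(D)+h(u)+u(\Sigma_+)\circ\varphi},\qquad \delta(D)=\frac{D^2-c_1(D)}2+1-g,$$
where $h(u)$ is the number of crossings of a generic perturbation of $u|_{\R\Sigma}$ in $F$. For a nodal curve, $\delta(D)+h(u)$ has the parity of the number of solitary nodes. So $W(u)$ is the sign used in \cite{Sh1}.

Choose \emph{centers} $z_1,\dots,z_r\in F$ and $z_{r+1},\dots,z_{r+m}\in X\setminus\R X$, distinct and pairwise non-conjugate. Let $J$ be integrable near them. An \emph{arc} $\alpha_i$ is a smooth holomorphic curve germ at $z_i$, real if $i\le r$. We write it as $\{\eta=0\}$ in local coordinates $(\xi,\eta)$. The points $\bar z_i$, $i>r$, carry the conjugate arcs. Choose \emph{orders} $k_i\ge1$ such that
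\begin{equation}\label{e1}
\sum_{i\le r}k_i+2\sum_{i>r}k_i=c_1(D)+g-1,\qquad
w_1(\eps_a)+\sum_{z_i\in F_a}k_i\equiv1\pmod 2\quad(0\le a\le g).
\end{equation}
For $k_i=1$ these are the conditions of \cite{Sh2}. For $g=0$ the congruence follows from the equality, provided curves of type $(D,\eps)$ exist.

For $p\in u^{-1}(z_i)$, the \emph{contact} of the branch at $p$ is $\mu(p)=\ord_p(\eta\circ u)$. Let $\cM$ be the set of immersed curves of type $(D,\eps)$ with $\sum_{u(p)=z_i}\mu(p)=k_i$ for every $i$. Take variables $x_i=(x_{i1},\dots,x_{ik_i})$, and let $e_\mu$ denote the elementary symmetric polynomials. Put
\begin{equation}\label{e2}
f_\mu(x_i)=e_\mu(-x_{i1}^2,\dots,-x_{ik_i}^2)=\sum_{a+b=2\mu}(-1)^ae_a(x_i)e_b(x_i).
\end{equation}
To $u\in\cM$ assign the product $\pi(u)$ of the following factors:
\begin{itemize}
\item $e_{\mu(p)}(x_i)$ for each real $p\in u^{-1}(z_i)$, $i\le r$, and for each $p\in u^{-1}(z_i)$, $i>r$;
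\item $f_{\mu(p)}(x_i)$ for each pair $p\ne\bar p$ in $u^{-1}(z_i)$, $i\le r$.
\end{itemize}
Below, $J$ is called generic if it is generic among the structures with a given restriction to small balls around the centers.

\begin{theorem}\label{t1}
Assume (\ref{e1}). For generic $J$, the set $\cM$ is finite, and the polynomial
$$P=\sum_{u\in\cM}\frac{W(u)}{|\Aut u|}\,\pi(u)$$
is independent of $J$, of the arcs, and of the centers, each real center staying in its component $F_a$. It does not change under deformations of the real symplectic structure.
\end{theorem}

The polynomials $e_\mu(x_i)$, $1\le\mu\le k_i$, are algebraically independent, so each coefficient of $P$ with respect to them is an invariant. Denote by $W(X,D,\eps,\varphi,k)$ the coefficient of $\prod_ie_{k_i}(x_i)$.

\begin{corollary}\label{c1}
(1) If $k_1,\dots,k_r$ are odd, then $W(X,D,\eps,\varphi,k)$ is the sum of $W(u)$, weighted by $1/|\Aut u|$, over the curves $u\in\cM$ with a single branch at each center. The weights equal $1$ if there is at least one arc.

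(2) For arbitrary orders, one must also admit two conjugate branches of contact $k_i/2$ at a real center of even order. Each such pair multiplies the weight by $2$.

(3) Let $k_i=n_i\kappa_i$, with $\kappa_i$ odd for $i\le r$. Count the curves having exactly $n_i$ branches at $z_i$, each of contact $\kappa_i$, with the extra sign $-1$ for every conjugate pair of branches at a real center. This count is invariant.
\end{corollary}

Indeed, by (\ref{e2}), the only terms of $f_\mu$ that are powers of a single $e_\kappa$ are $2e_{2\mu}$ and $(-1)^\mu e_\mu^2$. In (3) take the coefficient of $\prod_i e_{\kappa_i}(x_i)^{n_i}$.

\begin{theorem}\label{t2}
Let $X$ be a real del Pezzo surface with its complex structure, and let $-DK_X\ge2$. Assume (\ref{e1}), with $k_1,\dots,k_r$ odd, and let the centers and arcs be generic. Consider curves of type $(D,\eps)$ with marked points $p_i$, real for $i\le r$, such that $u(p_i)=z_i$ and $\mu(p_i)\ge k_i$. There are finitely many of them, all are immersions birational onto their images, and the sum of their signs $W(u)$ equals $W(X,D,\eps,\varphi,k)$.
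\end{theorem}

\begin{remark}\rm
A smooth family of real rational surfaces over an interval carries a continuous family of real K\"ahler forms. Hence, taking $g=0$ and summing over $\eps_0$, we obtain both parts of \cite[Theorem 1]{Sh1} with no upper bound on the orders. The correction in Corollary \ref{c1}(2) is necessary by \cite[Remark 1]{Sh1}. We prove the comparison with algebraic curves only for the count in Corollary \ref{c1}(1).
\end{remark}

\section{Degeneration and deformation of real curves}\label{sec2}

We use the standard theory of pseudoholomorphic curves: Gromov compactness, generic transversality for simple curves and their jets, gluing at a node, positivity of intersections, and the adjunction formula. See \cite{MS}, and \cite{We,Liu} for real and bordered curves.

\subsection{Auxiliary statements}

In this subsection and the next, $Y$ is a real symplectic four-manifold, not necessarily compact. The notation $F_a$ and $\varphi$ refers to $Y$.

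\smallskip\noindent{\bf(1) Stable maps.}
A stable map has type $(\beta,\eps)$ if it is equivariant and is obtained topologically from a map of this type by pinching circles. A half of it is the image of a half of the smooth curve; a pinched oval is replaced by a constant disc. For a map $v$ of a smooth connected curve of genus $g_v$, put
$$n(v)=c_1(v)+g_v .$$
A real curve $v$ has index $n(v)-1$.

\begin{lemma}\label{l1}
Let $u$ be a stable map of type $(\beta,\eps)$, possibly with marked points. Let $b$ be the first Betti number of its dual graph, and let $v$ run over its non-constant components.
\begin{enumerate}
\item[(1)] A half of $u$ is a tree of spheres and bordered planar pieces. The pieces having a boundary circle in $F_a$ form a subtree joined by boundary nodes, and each has only one such circle. Thus non-real components are rational, a real component $v$ has $g_v+1$ ovals lying in distinct $F_a$, and two components have ovals in at most one common $F_a$.
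\item[(2)] Each $v$ covers a simple curve of the same genus. If the degree exceeds $1$, then either $g_v=0$, or $g_v=1$ and the cover is unramified.
\item[(3)] $\sum g_v=g-b$ and $\sum n(v)=c_1(\beta)+g-b$.
\item[(4)] If all $\eps_a\ne0$ and there are no marked points, then a half of $u$ has no constant leaves. In particular, if there is only one $v$, the domain is smooth.
\end{enumerate}
\end{lemma}

{\bf Proof.} The pinched circles meet a half of the smooth curve in boundary circles, interior circles and arcs. Both ends of an arc lie on the same oval, because the $F_a$ are disjoint. The half is planar, so each interior circle or arc separates it. This gives (1).

The simple curve under a real $v$ has real points in $g_v+1$ components of $F$. By Harnack's inequality its genus is at least $g_v$, and (2) follows from the Riemann--Hurwitz formula. Constant components are rational by (1), whence (3). A constant leaf is unstable unless it is a disc replacing an entire oval, and then $\eps_a=0$.
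\proofend

Since $\varphi$ is conjugation-invariant, the intersection of a half with $\varphi$ is unchanged when any of its pieces is replaced by the conjugate piece. This intersection number is therefore locally constant on the space of stable maps.

\smallskip\noindent{\bf(2) Regularity.}
The next lemma is the parity argument of \cite{Sh2}, in the setting of \cite{HLS}.

\begin{lemma}\label{l2}
Let $N$ be a real line bundle of degree $g-1$ on a real curve of genus $g$ with $g+1$ ovals. Suppose that $\R N$ is non-orientable on every oval. Then each equivariant real-linear Cauchy--Riemann operator on $N$ is invertible on invariant sections.
\end{lemma}

{\bf Proof.} The index is zero. A non-zero element of the kernel has only positive zeros, $g-1$ in total. But it must vanish on each of the $g+1$ ovals.
\proofend

Call a type $(\beta,\eps)$ \emph{rigid} if $c_1(\beta)+g=1$ and $w_1(\eps_a)=1$ for all $a$. Lemma \ref{l2} applies to the normal bundle of any immersed curve of rigid type. Such a curve is thus regular and isolated.

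\smallskip\noindent{\bf(3) Orientations.}
For a smooth map $u:(S,\partial S)\to(Y,F)$ of a bordered Riemann surface, let $\Lambda(u)$ be the determinant line of the deformation problem in which the complex structure of $S$ varies.

\begin{lemma}\label{l3}
(1) On halves of smooth maps of rigid type, $\Lambda$ has a continuous orientation for which an immersed holomorphic curve has sign $(-1)^{h(u)}$.

(2) Let $u',u''$ be smooth maps of planar surfaces, immersed along the boundary and joined at a boundary node where the boundaries cross transversally. Suppose that their doubles have $n=0$ and $n=1$ respectively, and that the glued map has rigid type. Then the gluings of $u'$ to $u''$ and to the conjugate of $u''$ induce opposite orientations on the determinant line of the nodal problem. Thus, at a regular nodal solution of a one-parameter problem, the two ends of the moduli space fit into an oriented arc.
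\end{lemma}

{\bf Proof.} (1) Take a generic immersion $\gamma:\partial S\to F$ close to $u|_{\partial S}$. Its tangent field extends to a complex-linear injection $\iota:TS\to u^*TY$. The extension is unique up to homotopy, since $S^3$ is $2$-connected. It identifies $\Lambda(u)$ with the determinant line of an operator on the quotient bundle. All operators on that bundle are invertible by Lemma \ref{l2}, so we obtain an orientation $o(\iota)$. Put $o=(-1)^{h(\gamma)}o(\iota)$.

In a generic homotopy of $\gamma$, the parity of $h(\gamma)$ and the homotopy class of $\iota$ change only at cusps. At a cusp, $h$ changes by one. At the same time $\iota$ changes by an automorphism of $(u^*TY,u^*TF)$, supported in a half-disc, whose boundary values generate $\pi_1SO(2)$. This automorphism changes the Pin structure on one boundary circle, and so reverses the orientation of the determinant line \cite[Proposition 2.8, Lemma 2.10]{So}. Hence $o$ is well defined and continuous. For a holomorphic immersion take $\iota=du$.

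(2) The two glued boundaries are the two smoothings of one crossing, so they have the same $h$. Choose injections $\iota',\iota''$ as above. The induced orientations come from the linear gluing isomorphism (see \cite{WW}), which is continuous in the operators. Their ratio therefore depends only on the domains, the bundles, $\iota'$, $\iota''$, and the identification at the node.

Consequently we may compute it in a model. Let $Y$ be the plumbing of the two doubled quotient bundles, let $u',u''$ be halves of the zero sections, and let these be $J_0$-holomorphic. The normal operator of $u''$ is invertible by Lemma \ref{l2}. That of $u'$ has index $-1$, and it is injective by the same count of zeros. Choose a path $J_t$ transverse to its cokernel. Gluing gives two ends of the moduli space.

In the model, the glued class $\beta$ is primitive, $\delta(\beta)=0$, and $\beta^2=g-1$. So the glued curves are embedded, hence regular and of sign $+1$, and $t$ is monotone on each end. Two distinct glued curves for the same $t$ would have $g+1$ pairs of homologous one-sided ovals. They would meet in at least $g+1>\beta^2$ points, which is impossible. The two ends thus lie on opposite sides of $t=0$, and both are oriented by increasing $t$.
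\proofend

\subsection{Families of curves without constraints}

Fix a rigid type and a path $(\omega_t,J_t)$, $t\in[0,1]$. Let $\cN$ be a compact open subset of the space of pairs $(t,u)$, where $u$ is a stable $J_t$-map of this type. Call $t$ \emph{regular} if the fiber $\cN_t$ consists of immersions of smooth curves. Then $\cN_t$ is finite, and we put
$$w(\cN_t)=\sum_{u\in\cN_t}\frac{W(u)}{|\Aut u|}.$$

\begin{proposition}\label{p1}
If $0$ and $1$ are regular, then $w(\cN_0)=w(\cN_1)$.
\end{proposition}

{\bf Proof.} After splitting $\cN$ we may ignore $\varphi$. Let $M(\cN)$ be the largest multiplicity of a rational curve in the image cycles of the elements of $\cN$. We use induction on $M(\cN)$.

\smallskip
{\bf(1) Reduction to three local cases.}
Perturb the path slightly. By Gromov compactness, the stable maps near $\cN$ again form a compact open set. The end counts are unchanged, and $M$ does not increase. So we may assume the following.
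\begin{itemize}
\item For each $t$ there is at most one simple curve with $n\le0$. It is real and has $n=0$. We call it the \emph{excess curve}.
\item Excess curves, and non-immersed simple real curves with $n=1$, form a countable set.
\item When an excess curve exists, it and the simple real curves with $n=1$ are immersed and have only ordinary nodes as self-intersections and mutual intersections.
\end{itemize}

By Lemma \ref{l1}(2), a non-constant component has $n\ge1$ unless it covers the excess curve. Also $\sum n(v)=1-b$. We claim that $\cN_t$ is a countable disjoint union of compact sets $\cK$ of three kinds.
\begin{enumerate}
\item[(A)] A single map. Either its domain is smooth and it is simple or immersed, or it consists of the excess curve and an immersed real curve with $n=1$, joined at a real node.
\item[(B)] The maps formed by a fixed immersed real curve $u''$ of genus $g$ with $n(u'')=1$, and by trees of spheres covering a rational excess curve $C'$ with fixed total degree $d\ge2$.
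\item[(C)] The maps having as a component a fixed multiple unramified cover $v$ of a torus, where this torus is either the excess curve or is not immersed.
\end{enumerate}

Indeed, if no component covers the excess curve, there is only one non-constant component, and we are in case (A) or (C). An excess curve of positive genus is covered by at most one component, by Lemma \ref{l1}(1). If that cover is multiple, we are in case (C). Otherwise there is exactly one further non-constant component and $b=0$, which is case (A).

Finally, let the excess curve be rational. Its covers have $n=0$, and their ovals lie in a single $F_a$. If they were the only non-constant components, we would have $g=0$, hence $b=0$ and $\sum n(v)=1$, a contradiction. So there is exactly one more, it has $n=1$, and $b=0$. This is case (A) or (B).

In (A) and (B), the component with $n=1$ has all ovals one-sided. This is clear for all but at most one oval, and follows for that one from the parity of the normal degree. So, when immersed, this component is isolated, and countability follows. In particular, all but countably many $t$ are regular.

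By Sierpi\'nski's theorem, a compact connected space is not a non-trivial countable disjoint union of closed sets. So every connected component of $\cN_t$ lies in one set $\cK$. Hence $\cN_t$ splits into finitely many compact open parts, each lying in an arbitrarily small neighborhood of some $\cK$. These parts extend to compact open sets over a short interval around $t$. It therefore suffices to prove the proposition when $\cN$ lies over a short interval $[t_-,t_+]$ with regular ends and is close to one $\cK$.

\smallskip
{\bf(2) Case (A).}
An immersed smooth curve persists uniquely, with the same sign and automorphism group. In the other subcases, Lemma \ref{l3} shows that $\cN$ is a compact oriented one-manifold, and its signed boundary gives the assertion.

\smallskip
{\bf(3) Case (B).}
Let $C''$ be the image of $u''$, and let $V$ be an invariant regular neighborhood of $C'\cup C''$. Let $\tilde V\to V$ be the covering associated with the image under $u''$ of the fundamental group of its domain, based at a real point. Lift the real structure and $(\omega_t,J_t)$ to $\tilde V$.

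The preimage of $C'\cup C''$ is a nodal curve whose dual graph is a tree. The map $u''$ lifts to an embedding, with image $\tilde C$. The lifts $C'_j$ of $C'$ are embedded spheres with $c_1=0$ and square $-2$. Each element of $\cK$ has $|\Aut u''|$ real lifts sending its main component onto $\tilde C$, because the attached trees are simply connected. Nearby maps lift as well. We get a compact open set $\tilde\cN$ whose weighted number of elements over a regular $t$ is $|\Aut u''|$ times that of $\cN$.

Split $\tilde\cN$ according to the classes of the ovals and the class
$$\tilde\beta=[\tilde C]+\sum d_j[C'_j],\qquad \sum d_j=d .$$
On each part, the signs in $\tilde V$ and in $Y$ differ by a constant factor. To see this, note that the difference of the two values of $h$ counts the crossings created by the projection. Its parity is unchanged by homotopies, by smoothing crossings upstairs, and by adding small circles. Hence it depends only on the mod $2$ class of the real curve upstairs.

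If all $d_j<d$, the part has $M<d\le M(\cN)$, and the induction hypothesis applies. If $d_j=d$ for some $j$, then $C'_j\cdot\tilde C=1$, and so $\delta(\tilde\beta)=d-d^2<0$. The class $\tilde\beta$ is primitive, so by adjunction it contains no map from a smooth curve of genus $g$. Both end counts of this part vanish.

\smallskip
{\bf(4) Case (C).}
We perturb the equation in a way that does not depend on the positions of the nodes. Identify a half of the domain of $v$ with an annulus $1\le|\zeta|\le R$. Let its boundary circles go to $F_a$ and $F_{a'}$. Consider halves $S$ of maps close to $\cK$ that approximate this chosen half. Each has a unique piece $S_0$ with boundary in both $F_a$ and $F_{a'}$.

By Koebe's theorem there is a conformal map $\phi$ of $S_0$ onto an annulus $1\le|\zeta|\le R'$ slit along concentric arcs, with the circles in $F_a$ and $F_{a'}$ going to the inner and outer boundary. It is unique up to rotation. Extend it by constants to the other pieces. The form $d\phi/\phi$ doubles to the holomorphic differential with periods $\pm2\pi i$ on these two ovals and zero on the others. So $\phi$ varies continuously, up to rotation, as $S$ degenerates.

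To fix the rotation, put
$$\Theta(\phi,u)=\int_S\psi(\phi,u)\,\phi^*(i\,d\zeta\wedge d\bar\zeta).$$
The graph of $v$ is not invariant under all rotations. We can therefore choose the function $\psi$ on $\C\times Y$ so that $\Theta(\zeta,v)=0$ and the derivative of $\Theta$ under rotation of $\phi$ is positive there. Both $\Theta$ and this derivative are continuous in the Gromov topology.

Consider the triples $(t,\phi,u)$, close to those given by $\cK$ and $\phi=\zeta$, such that
\begin{equation}\label{e3}
\bar\partial_{J_t}u=\nu(t,\phi,u)\,d\bar\phi,\qquad \Theta(\phi,u)=0 .
\end{equation}
Here $\nu$ is a vector field on $Y$ that depends on $(t,\zeta)$ and vanishes for $t=t_\pm$. For $\nu=0$ we get a compact set lying over $\cN$. A smooth $u\in\cN$ has $|\Aut v|/|\Aut u|$ preimages in it. Solutions of the first equation are pseudoholomorphic maps $(\phi,u)$ to $\C\times Y$, with boundary on products of circles with the $F_c$. So, for small $\nu$, the nearby solutions again form a compact set.

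The restriction of a solution to $S_0$ solves a problem of the same form, with no reference to the other pieces. Since $\phi$ is injective inside $S_0$, for generic $\nu$ these restrictions form manifolds of dimension $n(S_0)$, where $n$ is computed on the double. (The equation $\Theta=0$ is transverse, as one sees by rotating $\phi$ and $\nu$ together.) In particular, $n(S_0)\ge0$.

Every other non-constant component is $J_t$-holomorphic. It is close to a connected union of components of an element of $\cK$, not including $v$, and so it has $n\ge1$. By Lemma \ref{l1}(3),(4), whose proofs are topological, a singular solution consists of $S_0$ with $n(S_0)=0$ and one further piece with $n=1$, joined at a boundary node. For generic $\nu$, the map on $S_0$ is then immersed along the boundary, the other piece is immersed and hence regular, and the two boundaries cross transversally at the node.

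The function $\phi$ is constant on the second piece. Conjugating that piece therefore gives another solution. By Lemma \ref{l3}, the smooth solutions form an oriented one-manifold whose nodal ends cancel in pairs. Its remaining boundary gives $|\Aut v|\,w(\cN_{t_-})=|\Aut v|\,w(\cN_{t_+})$.
\proofend

If $Y$ is closed, then for generic $J$ all stable maps of a rigid type are immersions of smooth curves. Proposition \ref{p1} shows that their weighted count $w(Y,\beta,\eps)$ is a deformation invariant.

\subsection{Splitting arcs into points}

For small real $s$, let $Y_s$ be obtained from $X$ by successively blowing up the points $(\xi,\eta)=(js,0)$, $1\le j\le k_i$, of each arc $\alpha_i$, and their conjugates. For $s=0$ these are infinitely near points of the arc. The $Y_s$ form a smooth family. For small $s$, their almost complex structures are tamed by one real symplectic form.

Let $E_{ij}$ be the exceptional classes. In $Y_0$ the fiber over $z_i$ is a chain. It consists of $(-2)$-curves of classes $E_{ij}-E_{i,j+1}$, followed by a $(-1)$-curve.

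Let $\lambda=(\lambda_{ij})$ be non-negative integers with $\sum_j\lambda_{ij}=k_i$. Put
$$\beta_\lambda=D-\sum_{i\le r}\sum_j\lambda_{ij}E_{ij}-\sum_{i>r}\sum_j\lambda_{ij}(E_{ij}+\bar E_{ij}).$$
Let $\eps_\lambda$ be the lift of $\eps$ whose intersection with $\R E_{ij}$ is $\lambda_{ij}$ mod $2$. By (\ref{e1}), the type $(\beta_\lambda,\eps_\lambda)$ is rigid. Lift $\varphi$ using a cycle that avoids the blown-up points.

\begin{proposition}\label{p2}
For generic $J$ the set $\cM$ is finite, and for small $s\ne0$
\begin{equation}\label{e4}
P=\sum_\lambda w(Y_s,\beta_\lambda,\eps_\lambda)\prod_{i,j}x_{ij}^{\lambda_{ij}} .
\end{equation}
\end{proposition}

{\bf Proof.} A non-exceptional curve in $Y_0$ leaves the balls around the centers. So, for generic $J$, every simple non-exceptional curve has $n\ge1$. Moreover, the real ones with $n=1$ are immersed, and they cross the exceptional chains transversally, at smooth points not lying on the strict transforms of the arcs.

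Consider a stable map of type $(\beta_\lambda,\eps_\lambda)$ in $Y_0$. Its components over the $(-2)$-curves have $n=0$, and all other non-constant components have $n\ge1$. Since $D\ne0$, Lemma \ref{l1} leaves exactly one component of the latter kind. It is real, non-exceptional, of genus $g$, and has $n=1$. The $(-2)$-curves are orthogonal to $\sum_jE_{ij}$, so this component has intersection $k_i$ with $\sum_jE_{ij}$. A branch crossing the $\mu$-th curve of the chain projects to a smooth branch of contact $\mu$, and contributes $\mu$ to that intersection. Hence the component is the strict transform of an element of $\cM$.

Fix $u\in\cM$, with normal bundle $N$. A real curve near $u$ cuts out a divisor of degree $\mu(p)$ on the arc near each branch $p$. The conjugation-invariant collections of such divisors form a manifold of dimension $c_1(D)+g-1$, which is the index of $u$. The differential of the map from curves to divisors has as kernel the normal fields lying in $N(-\sum\mu(p)p)$. This is the normal bundle of the strict transform, and the kernel is zero by Lemma \ref{l2}. So $u$ is regular, and the map is a local diffeomorphism. In particular $u$ is isolated in $\cM$. Together with the previous paragraph, Gromov compactness now shows that $\cM$ is finite.

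Let $s\to0$, and take stable maps of type $(\beta_\lambda,\eps_\lambda)$ in $Y_s$. They converge to the strict transform of some $u\in\cM$, with covers of $(-2)$-curves attached. A component converging to these covers lies over a small ball, so it is exceptional and has $c_1>0$; this is impossible. Thus, for small $s$, the maps are strict transforms of curves close to elements of $\cM$.

Such a curve passes $k_i$ times through the points $(js,0)$ of $\alpha_i$, and $k_i$ is its total intersection with the arc. So each branch $p$ cuts out a subset of these points of size $\mu(p)$. Conversely, by the local diffeomorphism, each conjugation-invariant choice of subsets is realized by exactly one nearby curve. The generating function of the choices is $e_{\mu(p)}(x_i)$ for a real branch or a branch at a non-real center. It is $e_{\mu(p)}(x_{i1}^2,\dots,x_{ik_i}^2)$ for a conjugate pair at a real center. The group $\Aut u$ permutes the choices, and the stabilizers are the automorphism groups of the resulting curves.

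It remains to compare signs. Blow up a real point lying on $\rho$ real branches and $\kappa$ conjugate pairs. Then $\delta+h$ decreases by $\binom{\rho+2\kappa}2+\binom\rho2\equiv\kappa\pmod2$. Conjugate pairs of blow-ups do not affect the parity. So a conjugate pair of branches of contact $\mu$ acquires the factor $(-1)^\mu$, which turns its generating function into $f_\mu(x_i)$.
\proofend

\subsection{Curves and generic arcs on del Pezzo surfaces}

Let $X$ be a real del Pezzo surface. Let $u:\Sigma\to X$ be a real holomorphic map of a smooth irreducible curve of genus $g'$, birational onto its image $C$. Suppose that a conjugation-invariant set of points of $\Sigma$ is marked. Over each center there is at most one marked point or, if the center is real, one conjugate pair. A marked point $p$ over $z_i$ carries an integer $\kappa_p=\kappa_{\bar p}$ with $1\le\kappa_p\le\min\{k_i,\mu(p)\}$. Put
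\begin{equation}\label{e5}
N=u^*K_X^{-1}\otimes K_\Sigma,\qquad L=N\Big(-\sum\kappa_pp\Big).
\end{equation}
Let $o$ be the number of \emph{odd} ovals, that is, of ovals on which $\R L$ is non-orientable.

\begin{lemma}\label{l4}
For generic centers and arcs, the following holds for all such data.
\begin{enumerate}
\item[(i)] If a conjugate pair is marked over a real center, then $\deg L\ge o-2$.
\item[(ii)] If there is no such pair and some marked branch is singular, then $\deg L\ge o$.
\item[(iii)] In the remaining case $\deg L\ge g'-1$. If equality holds and $-CK_X\ge2$, then $u$ is an immersion.
\end{enumerate}
For a complex rational curve with at most one marked point over each center, $\deg L\ge-1$.
\end{lemma}

{\bf Proof.} Only the subschemes of length $k_i$ of the arcs matter. The tuples consisting of these subschemes and a marked curve form countably many semialgebraic families. Stratify them so that the marked curves vary smoothly, the multiplicities $a_p$ of the marked branches are constant, and the maps to the space of arcs and to the linear system have constant rank. For generic arcs, only strata that submerse onto the space of arcs occur.

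Move one arc by the flow of a local holomorphic vector field $w$, real if the center is real, and move the conjugate arc accordingly. Set $w=0$ at the other centers. Lift this motion to the stratum, and put $\sigma=du\wedge\dot u$, a real section of $N$. After pulling the family back by the flow, the arc is fixed, and $\xi,\eta$ vanish to orders at least $a_p,\kappa_p$ throughout the family. Therefore
\begin{equation}\label{e6}
\ord_p(\sigma-du\wedge w)\ge a_p+\kappa_p-1\ge\kappa_p
\end{equation}
at each marked point.

Fix a marked point $p$, write $a=a_p$ and $\kappa=\kappa_p$, and choose $\xi$ of order $a$ at $p$. Take $w_1=\xi^j\partial_\eta$ with $j=\lceil\kappa/a\rceil-1$. The order of $du\wedge w_1$ is $a(j+1)-1$, which lies between $\kappa-1$ and $a+\kappa-2$. By (\ref{e6}), the corresponding $\sigma$ is non-zero and has order at least $\kappa-1$ at $p$.

In case (i), take $p$ in the pair. We obtain a non-zero real section of $L(p+\bar p)$. It vanishes on every odd oval, so $\deg L+2\ge o$.

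In case (ii), take $p$ singular. The form $du\wedge\partial_\xi=-d\eta$ also has order at least $\kappa-1$. So either $w=w_1$, or $w=\partial_\xi+cw_1$ for a suitable $c$, gives a section $\sigma$ of $L$. In the first case we know that $\sigma\ne0$. In the second case, $\sigma=0$ would mean that the lifted vector is tangent to a fiber of the map to the linear system. Along such a fiber the curve $C$ is fixed, and so is its singular point $u(p)$. This contradicts $w(0)\ne0$. Hence $\sigma\ne0$, and $\deg L\ge o$.

In case (iii), the fields $\xi^j\partial_\eta$, $0\le j<\kappa_p$, give $\sum\kappa_p$ independent real sections of $N$, by (\ref{e6}). (At non-real centers we allow complex coefficients.) Since $-CK_X>0$, we have $h^0(N)=\deg N+1-g'$, and so $\deg L\ge g'-1$. In the case of equality these sections span $H^0(N)$. They all vanish at the critical points of $u$. But $N$ has no base points when $-CK_X\ge2$, since then $\deg N\ge2g'$.

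The arguments for (ii) and (iii) work over $\C$, with $o=0$. Real systems of arcs are Zariski dense among complex ones, and the last assertion follows.
\proofend

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{sec3}

{\bf Proof of Theorem \ref{t1}.}
The real symplectic deformation class of a blow-up with small weights depends only on the deformation class of $X$, the number of blown-up points in each $F_a$, and the number of conjugate pairs. The classes $\beta_\lambda$, $\eps_\lambda$ and $\varphi$ are preserved by the deformations in question. By Proposition \ref{p1}, the right-hand side of (\ref{e4}) is therefore independent of all choices.
\proofend

{\bf Proof of Theorem \ref{t2}.}
Let $J_n$ converge to the complex structure of $X$ and coincide with it near the centers. Let $u$ be a Gromov limit of marked $J_n$-curves of type $(D,\eps)$ with $\mu(p_i)\ge k_i$. We first show that $u$ is a birational immersion of a smooth curve.

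\smallskip
{\bf(1) Distributing the contacts.}
Let $G_i$ be the connected component of $u^{-1}(z_i)$ containing $p_i$. On the non-constant components, mark the points of the sets $G_i$ and their conjugates, and put $\kappa_p=\min\{k_i,\mu(p)\}$. Apply the argument principle to $\eta$ on the part of the approximating curve that converges to a neighborhood of $G_i$. It gives
$$\sum_{p\in G_i}\kappa_p\ge k_i .$$

By Lemma \ref{l1}(1), a non-constant component $v$ has at most one marked point over each center, with one exception. A real $v$ may have a conjugate pair over a real center $z_i\in F_a$. In that case $b>0$, and $v$ has no oval in $F_a$.

Define $L_v$ by (\ref{e5}), let $o_v$ be its number of odd ovals, and put
$$\rho(v)=\deg L_v+2-o_v .$$
For real $v$ this number is even. Let $o^a$ be the total number of odd ovals in $F_a$, and let
$$s_a=\sum_{z_i\in F_a}\Big(\sum_{p\in G_i}\kappa_p-k_i\Big)\ge0 .$$
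By (\ref{e1}), $o^a+s_a$ is odd. By (\ref{e1}) and Lemma \ref{l1}(3),
\begin{equation}\label{e7}
\sum_v\rho(v)\le g+1-2b-\sum_{a=0}^g(o^a+s_a)\le0 .
\end{equation}

\smallskip
{\bf(2) Each term is non-negative.}
Let $v$ cover a simple curve $C$ with degree $d$. Mark on $C$ the images of the marked points, with weights $\lceil\kappa_p/e_p\rceil$, where $e_p$ is the ramification index. A conjugate pair over $z_i\in F_a$ has distinct images, because $C$ has no oval in $F_a$. So Lemma \ref{l4} applies to $C$. If $v$ is rational, then $\deg L_v+2\ge d(\deg L_C+2)$. There are four cases.
\begin{itemize}
\item If $v$ is not real, then $\rho(v)\ge d>0$.
\item If $v$ is real and simple, then $\rho(v)\ge0$. If there is no marked pair over a real center, equality forces case (iii) of Lemma \ref{l4}, with $\deg L_v=g_v-1$ and all ovals odd.
\item If $v$ is real and rational with $d\ge2$, then $\deg L_C\ge-2$. So $\rho(v)\ge-1$, and $\rho(v)\ge0$ by parity. Without marked pairs, $\deg L_C\ge-1$ and $\rho(v)\ge d-1>0$.
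\item If $v$ is a torus with $d\ge2$, then $\rho(v)\ge\deg L_v>\deg L_C\ge-2$. So $\rho(v)\ge0$ by parity. Without marked pairs, $\deg L_C\ge0$ and $\rho(v)>0$.
\end{itemize}

\smallskip
{\bf(3) The equality case.}
It follows that equality holds throughout (\ref{e7}). Thus $b=0$, so there are no marked pairs over real centers. Also $o^a\le1$ for every $a$, and every $\rho(v)$ vanishes. By (2), each $v$ is real and simple, with all its ovals odd. Hence no two non-constant components have ovals in the same $F_a$.

The dual graph is a tree, so the path between two real components passes only through real nodes. Consecutive non-constant components on such a path would have ovals in the same $F_a$. There is therefore only one non-constant component. A constant tree attached to it contains at most one marked point, so stability excludes such trees. Finally, $u$ is an immersion by Lemma \ref{l4}(iii).

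\smallskip
{\bf(4) Comparison of the counts.}
By Lemma \ref{l2}, applied to $N(-\sum k_ip_i-\sum_{i>r}k_i\bar p_i)$, each such marked immersion is regular and isolated. Taking $J_n$ constant, we get finiteness.

Now take $J_n$ generic. For large $n$, each algebraic curve deforms to a unique marked $J_n$-curve with the same sign, and by (1)--(3) every marked $J_n$-curve arises in this way. By the genericity properties in the proof of Proposition \ref{p2}, these $J_n$-curves have no further branches at the centers and no higher contact. They are thus the curves counted in Corollary \ref{c1}(1).
\proofend

\section{Examples}\label{sec4}

In all examples $\varphi=0$.

\smallskip\noindent{\bf(1) Non-vanishing in every genus.}
Let $X$ be the smooth real conic bundle $x^2+y^2=Q(t)$, where $Q$ has $2g+2$ simple real roots and degree $2g+2$. Its real part consists of $g+1$ spheres. The curve $C=\{y=0\}$ is smooth of genus $g$, has an oval on each sphere, and has $c_1(C)=4$.

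Take any orders satisfying (\ref{e1}) with $k_1,\dots,k_r$ odd, for instance $(3,1,\dots,1)$. Take arcs having exactly these contacts with $C$. By Lemma \ref{l2}, $C$ is regular and is the only member of $|C|$ with at least these contacts. So it is the only limit of the curves counted for nearby generic $J$, and the invariant equals $1$.

\smallskip\noindent{\bf(2) Classes with $\delta(D)=1$.}
By adjunction, only two kinds of $\lambda$ contribute to (\ref{e4}): all entries equal $1$, or exactly one entry equals $2$ and it belongs to a real center. The corresponding monomial symmetric functions are $e_k$ and $e_1e_{k-1}-ke_k$. Let $r_1$ be the number of real arcs of order $1$, and let $s=\sum_{i\le r}k_i$.

For rational plane cubics, the blow-up invariants of the two kinds are $s$ and $1$. Hence $W=r_1$. (The value $r_1-r_3$ in the arXiv version of \cite{Sh1} has the wrong parity: five points and one arc of order $3$ determine nine complex cubics.)

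Now let $X$ be a del Pezzo surface of degree $4$ with $\R X$ a pair of spheres. Let $g=1$ and $D=-K_X+f$, where $f$ is the class of a real conic. The formulas for $p_a=g+1$ and $p_a=g$ in \cite[Section 3.1]{Sh2} give the values $s-2$ and $1$. Hence $W=r_1-2$. By Theorem \ref{t2}, a generic pair of arcs of order $3$, one on each sphere, is matched by at least two real elliptic curves in $|D|$.

\smallskip\noindent{\bf(3) Singular arcs.}
Let $X$ be the plane blown up at one point, given by the fan with rays $(1,0)$, $(0,1)$, $(-1,0)$, $(1,-1)$. Consider the curves
$$a\,y^2+a_1xy+a_3y=a_0x^3+a_2x^2+a_4x+a_6,\qquad aa_0\ne0 .$$
In the coordinates $\xi=1/y$, $\eta=1/(xy)$, each has a branch of type $(t^3,t^5)$ at the origin. They are exactly the curves of class $5H-2E$ with such a branch tangent to $\{\eta=0\}$. This point and direction lie in the open orbit of $\Aut X$. The constraint imposes $3+2+1+1=7$ conditions, an odd number.

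Five generic real points determine a pencil, which we regard as a pencil of plane cubics. Blowing up its nine real base points, three of which are infinitely near one another, gives a real surface of Euler characteristic $-8$. The fiber $a=0$ is a triangle of real curves and has real Euler characteristic $-3$. The fiber $a_0=0$ is the line at infinity together with the conic through the five points. It contributes $-2$ if this conic is a hyperbola and $0$ if it is an ellipse. The other singular fibers are the rational curves to be counted, and each contributes the negative of its Welschinger sign.

The signed count is therefore $3$ in the first case and $5$ in the second. So Corollary \ref{c1}(1) does not extend to singular arcs, even in genus zero.

\end{document}
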